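\documentclass[a4paper,10pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{\boldmath Probing an MeV-Scale Scalar Boson with a Singly Produced Multi-TeV Top-Quark Partner at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{An MeV-scale scalar $\phi'$ that couples the top quark to a vector-like partner $T$ can appear at the LHC as one merged photon. The best projection we know for this scenario uses $T$--$t$ fusion followed by $T\to bW$. With 3000 fb$^{-1}$ it reaches $m(T)=1.8$ (2.0) TeV at $5\sigma$ ($3\sigma$), and 1.2 (1.3) TeV if $m(\phi')=1$ MeV. We use the same two vertices in the opposite order, $bW\to T\to t\phi'$. Both rates are proportional to $X=\Gamma_{bW}\Gamma_{t\phi'}/[\Gamma_T\,m(T)]$, so their ratio is independent of the couplings. At leading-logarithmic accuracy the ratio is $\gtrsim70$ in favor of the reversed process for $m(T)=1.75$ TeV. A resonance search with a merged photon and a top-tagged jet is projected to reach $m(T)=2.9$ (3.3) TeV, and 2.2 (2.5) TeV for $m(\phi')=1$ MeV. These figures use $X=0.01$, which is less than fusion needs to produce its published yield. The projection is analytic and rests on published cross sections and detector performance.}

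\begin{document}
\maketitle

\section{Introduction}

Mediators lighter than a GeV are usually sought with intense low-energy beams. If such a particle also couples to a heavy colored state, the LHC can produce it centrally and with a very large momentum. One search can then reveal both the light and the heavy particle.

Dutta, Ghosh, Gurrola, Julson, Kamon and Kumar~\cite{Dutta} developed this idea for a scalar $\phi'$ and a vector-like top partner $T$. Their process is $T$--$t$ fusion, $pp\to T\bar t\phi'$, followed by $T\to bW\to b\ell\nu$. The two photons from $\phi'\to\gamma\gamma$ are reconstructed as a single one. For $\sqrt s=13$ TeV and 3000 fb$^{-1}$ they project a $5\sigma$ reach of 1.8 TeV in $M\equiv m(T)$ at $m(\phi')=100$ MeV, and of 1.2 TeV at $m(\phi')=1$ MeV.

Fusion creates $T$ at the $Tt\phi'$ vertex and destroys it at the $TbW$ vertex. Every model with this signal therefore also contains the reversed process
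\begin{equation}
pp\to Tbq,\qquad T\to t\phi',\qquad \phi'\to\gamma\gamma . \label{eq:proc}
\end{equation}
We show that the two rates depend on the same combination of couplings, and that the second is much larger. The reversed process also needs no leptonic $W$ decay. Its photon carries half of the $T$ mass, and the final state forms a fully reconstructed peak. At the same collider energy and luminosity, and with the same $\phi'$ lifetime, it extends the projected reach by about 1 TeV.

No events were simulated for this work. The rate comparison and the kinematic acceptances are derived below. The normalizations and detector efficiencies come from the literature, and we identify where they are extrapolated.

Section~\ref{sec:review} describes earlier searches. Section~\ref{sec:rates} gives the signal and background rates, and Section~\ref{sec:sel} the selection. Sections~\ref{sec:res} and~\ref{sec:disc} present the reach and its limitations. Two derivations are placed in the appendices.

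\section{Review of top-partner searches}\label{sec:review}

Exotic decays of pair-produced top partners have been studied for scalars~\cite{Cacciapaglia,Benbrik} and for photons~\cite{Alhazmi}. ATLAS and CMS have recently searched for $T\bar T$ with a scalar decaying to two photons~\cite{ATLASgg,CMSgg}, and CMS for excited-top pairs in the $t\bar t\gamma g$ channel~\cite{CMStg}. All such searches are limited by the QCD cross section. At NNLO it is 0.222 fb for $M=1.9$ TeV and 0.132 fb for $M=2.0$ TeV~\cite{MPW}. Continuing this slope gives about four produced pairs in 3000 fb$^{-1}$ at 2.9 TeV.

The fusion strategy was extended with machine learning in Ref.~\cite{Qureshi}. That study uses $\phi'\to\mu^+\mu^-$ and does not apply below the dimuon threshold.

Electroweak single production is well known to fall more slowly with mass than pair production~\cite{WD,Handbook}. It has been combined with decays to a light pseudo-Goldstone boson~\cite{WWZ} and to an invisible dark photon~\cite{Verma}. CMS has used it to search for $T\to t\phi$ with $\phi\to b\bar b$~\cite{CMSbb}. A singly produced $t\gamma$ resonance was studied up to about 1 TeV in Ref.~\cite{Tong}. These are the closest precedents for our search. Masses near 3 TeV have also been projected for production through a chromomagnetic operator with $T\to tH$~\cite{Belyaev}, a channel that involves no light scalar.

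We add the coupling-independent comparison with fusion and the multi-TeV reach for an MeV-scale scalar. The merged-photon signature and the treatment of the $\phi'$ lifetime are taken from Ref.~\cite{Dutta}.

\section{Signal and background rates}\label{sec:rates}

\subsection{Couplings}

The relevant interactions are
\begin{equation}
\mathcal L\supset-\frac{g\,s_L}{\sqrt2}\,W^+_\mu\,\bar T\gamma^\mu P_Lb-y\,\phi'\,\bar TP_Rt+{\rm h.c.},
\qquad s_L\equiv\frac{\kappa v}{\sqrt2M},
\end{equation}
with $v=246$ GeV. For $M\gg m_t$,
\begin{equation}
\Gamma_{bW}=\frac{\kappa^2M}{32\pi},\qquad \Gamma_{t\phi'}=\frac{y^2M}{32\pi}.
\end{equation}

At lowest order, the non-resonant amplitude for $pp\to T\bar t\phi'$ contains one $Tt\phi'$ vertex and otherwise only QCD vertices. Its cross section is therefore $\Gamma_{t\phi'}$ times a function of $M$. Likewise, the cross section for $pp\to Tbq$ is $\Gamma_{bW}$ times a function of $M$. Multiplying each by the appropriate branching fraction gives, for a narrow $T$,
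\begin{align}
\sigma(T\bar t\phi')\,{\rm Br}(T\to bW)&=X\,\Sigma_{\rm fus}(M),\nonumber\\
\sigma(Tbq)\,{\rm Br}(T\to t\phi')&=X\,\Sigma(M),
\qquad X\equiv\frac{\Gamma_{bW}\Gamma_{t\phi'}}{\Gamma_TM}. \label{eq:recip}
\end{align}
Charge conjugates are included. The ratio of the two rates is independent of $\kappa$, of $y$ and of any other decay mode of $T$.

For numerical results we take a weak singlet, for which $\Gamma_{tZ}=\Gamma_{tH}=\Gamma_{bW}/2$. Then $\Gamma_T/M=(2\kappa^2+y^2)/32\pi$. Table~\ref{tab:bench} lists three benchmarks.

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc}
\hline
 & $\kappa$ & $y$ & ${\rm Br}(T\to t\phi')$ & $\Gamma_T/M$ & $10^3X$ & $w$\\
\hline
A & 1 & 1 & 1/3 & 3.0\% & 3.32 & 0.87\\
B & 1 & 2 & 2/3 & 6.0\% & 6.63 & 0.77\\
C & $\sqrt2$ & 2 & 1/2 & 8.0\% & 9.95 & 0.71\\
\hline
\end{tabular}
\caption{Benchmark couplings. The mass-window efficiency $w$ is defined in Eq.~\eqref{eq:w}.}
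\label{tab:bench}
\end{table}

\subsection{Signal}

Table 1 of Ref.~\cite{CMStZ} gives $\sigma(pp\to Tbq\to tZbq)$ at 13 TeV for a singlet with $\Gamma_T/M=1\%$. The values at $M=1.0$, 1.4 and 1.8 TeV are 13.6, 2.12 and 0.45 fb. Dividing by $0.01\times\frac12\times\frac14$ gives $\Sigma$. The usual parton-luminosity form through these three points is
\begin{equation}
\Sigma(M)=360~{\rm fb}\left(\frac{1.8}{M}\right)^{3.85}\left(\frac{13-M}{11.2}\right)^{16.6},\qquad M\ \text{in TeV}. \label{eq:Sigma}
\end{equation}
It passes three checks.
\begin{itemize}
\item It reproduces the six other entries between 1.0 and 1.8 TeV within 2\%.
\item It predicts $\Sigma(1)/\Sigma(2)=61$. The separate calculation of Ref.~\cite{Deandrea} gives $9.653/0.158=61$.
\item The NLO cross section at 1.7 TeV is 58 fb for $\sqrt2s_L=0.5$~\cite{MPW,CMS17}. This corresponds to $\Sigma=490$ fb, compared with 520 fb from Eq.~\eqref{eq:Sigma}.
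\end{itemize}
In the same table, the rate remains proportional to $X$ within 7\% up to $\Gamma_T/M=10\%$.

Above 2 TeV, Eq.~\eqref{eq:Sigma} is an extrapolation. Some leading-order normalizations are also lower than ours. That of Ref.~\cite{Deandrea} is lower by 30\%, and an older result for a broad 3 TeV quark at 14 TeV corresponds to $\Sigma=4.4$ fb~\cite{Andeen}. We will therefore also quote the reach with the signal divided by two and by three.

Appendix~\ref{app:fus} computes fusion at leading order in $\ln(M^2/m_t^2)$ and bounds it by one moment of the gluon distribution. At $M=1.75$ TeV, where $\Sigma=432$ fb, the result is
\begin{equation}
\Sigma_{\rm fus}\le6.2~{\rm fb},\qquad \Sigma/\Sigma_{\rm fus}\gtrsim70. \label{eq:ratio}
\end{equation}

\subsection{Background}\label{sec:bkg}

The background is the part of the inclusive photon-plus-jet sample in which the jet is top tagged. Table II of Ref.~\cite{Bhattacharya} gives the leading-order rates for $qg\to q\gamma$ and $q\bar q\to g\gamma$ at 14 TeV. Their sum above $p_T=0.6$, 1.0 and 1.5 TeV is 295, 16.7 and 1.04 fb. We represent these values by
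\begin{equation}
S(p)\equiv\sigma(p_T>p)=16.7~{\rm fb}\;p^{-3.875}\left(\frac{7-p}{6}\right)^{13.85},\qquad p\ \text{in TeV}. \label{eq:S}
\end{equation}
This also reproduces the tabulated rate above 0.4 TeV within 2\%. We do not scale it down to 13 TeV, and we multiply it by $K=1.25$. Appendix~\ref{app:bkg} checks this normalization against 13 TeV data.

For the tagged fraction $f$ we use the CMS analysis of events with a photon and a top jet~\cite{CMStg}. Its ParticleNet working point accepts about 82\% of hadronic top jets with $p_T=400$--600 GeV, and about 0.1\% of light-quark and gluon jets. We lower the efficiency to $\epsilon_t=0.70$ to allow for a jet-mass cut. We double the mistag rate to allow for heavy flavor.

In the CMS signal region, which requires a second large-radius jet, mistagged $\gamma+$jets events make up 45\% of the background. Nearly all the rest is $t\bar t\gamma$. This composition gives a total tagged fraction of $0.2\%/0.45=0.44\%$, and we adopt
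\begin{equation}
f=0.5\%.
\end{equation}
Thus $f$ includes real top quarks. We assume that these values of $\epsilon_t$ and $f$ hold for TeV-scale jets at the High-Luminosity LHC.

\section{Event selection criteria}\label{sec:sel}

Table~\ref{tab:cuts} lists the selection. For $m(\phi')\lesssim100$ MeV the typical diphoton opening angle, $2m(\phi')/p_T$, is below $10^{-3}$. This is far smaller than a calorimeter cell. We therefore use the ordinary single-photon trigger and identification, with $\epsilon_\gamma=0.80$~\cite{CMStg}.

\begin{table}[t]
\centering
\begin{tabular}{l|l}
\hline
Selection parameter & Value\\
\hline
Isolated photon candidate $\gamma$ & $p_T>M/4$, $|\eta|<2.4$\\
Top-tagged large-radius jet $J$ & $p_T>M/4$, $|\eta|<2.4$\\
$|\Delta\eta(\gamma,J)|$ & $<1.8$\\
$m(\gamma J)$ & $[0.9M,\,1.1M]$\\
\hline
\end{tabular}
\caption{Selection for the mass hypothesis $M$.}
\label{tab:cuts}
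\end{table}

\paragraph{Angular acceptance.}
The $T$ is produced with transverse momentum of order $m_W$, which we neglect. Its rest-frame decay angle then satisfies $\cos\theta=\tanh(\Delta\eta/2)$. The two-body decay distribution of a spin-$\frac12$ particle is $(1+\vec a\cdot\hat n)/4\pi$ for some vector $\vec a$. The cut is symmetric under $\hat n\to-\hat n$, so the second term integrates to zero. Hence
\begin{equation}
A=\tanh0.9=0.716
\end{equation}
for any polarization of $T$.

Accepted events have $p_T\ge0.9M/(2\cosh0.9)=0.31M$, so they pass the $p_T$ cuts. For $M\ge2$ TeV, an object beyond $|\eta|=2.4$ would need more than half of the beam energy. We neglect that loss.

\paragraph{Mass window.}
The photon-jet mass resolution is about 3\% at 2 TeV~\cite{ATLAS8}, and we use 4\%. Folding a Breit--Wigner distribution with this Gaussian gives the efficiency
\begin{equation}
w=\frac2\pi\int\frac{du}{\sqrt{2\pi}}\,e^{-u^2/2}\arctan\frac{0.10+0.04\,u}{\Gamma_T/2M}. \label{eq:w}
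\end{equation}
The slope of the parton luminosity cancels at first order in a symmetric window. Table~\ref{tab:bench} gives $w$, rounded down.

\paragraph{Decay length.}
As in Ref.~\cite{Dutta}, the $\phi'$ must decay within a transverse distance of 1.29 m. This happens with probability
\begin{equation}
P(p_T)=1-e^{-p_0/p_T},\qquad p_0=m(\phi')\,\frac{1.29~{\rm m}}{c\tau_{\phi'}}.
\end{equation}
For comparison we adopt the lifetime used there, $\tau_{\phi'}=10^{-14}\,{\rm s}\,[{\rm MeV}/m(\phi')]^3$. It gives $p_0=0.43~{\rm TeV}\,[m(\phi')/{\rm MeV}]^4$. For $m(\phi')\ge2$ MeV and $M\le3.4$ TeV, $P$ exceeds 0.98 and we set it to one.

At 1 MeV we use Jensen's inequality. The function $P$ is convex for $p_T>p_0/2$, which covers all accepted events. Averaging over $|\cos\theta|<0.716$ gives $\langle p_T\rangle=(M/2)\langle\sin\theta\rangle=0.453M$. Therefore
\begin{equation}
\langle P\rangle\ge1-\exp(-0.95~{\rm TeV}/M),
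\end{equation}
and we use this lower value.

\paragraph{Yields.}
The hadronic branching fraction of the top quark is 0.67. For integrated luminosity $L$,
\begin{align}
N_S&=L\,X\,\Sigma(M)\times0.67\,A\,\epsilon_\gamma\epsilon_t\,w\,\langle P\rangle
=0.269\,L\,X\,\Sigma(M)\,w\,\langle P\rangle, \label{eq:NS}\\
N_B&=L\,\epsilon_\gamma fKr\,\Delta S=0.010\,L\,\Delta S,\qquad \Delta S=S(0.45M)-S(0.55M). \label{eq:NB}
\end{align}
The factor $r=2.0$ converts a $p_T$ threshold into our mass and angular cuts. It is derived in Appendix~\ref{app:bkg}.

\section{Results}\label{sec:res}

The background normalization can be fitted in the sidebands of the peak. We assign a residual uncertainty $\delta=6\%$, equal to the largest shape uncertainty in Ref.~\cite{Dutta}. With $n=N_S+N_B$, the median local significance from the profile likelihood~\cite{Cousins,Cowan} is given by
\begin{equation}
Z^2=2\left[n\ln\frac{n(1+\delta^2N_B)}{N_B(1+\delta^2n)}-\frac1{\delta^2}\ln\frac{1+\delta^2n}{1+\delta^2N_B}\right]. \label{eq:Z}
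\end{equation}
Table~\ref{tab:yields} evaluates Eqs.~\eqref{eq:NS}--\eqref{eq:Z}, and Table~\ref{tab:reach} gives the reach.

\begin{table}[t]
\centering
\begin{tabular}{ccc|cccc}
\hline
$M$ [TeV] & $\Sigma$ [fb] & $N_B$ & A & B & C & C, $m(\phi')=1$ MeV\\
\hline
2.0 & 178 & 673 & 414 (7.5) & 732 (12.1) & 1012 (15.7) & 383 (7.0)\\
2.2 & 90.9 & 387 & 211 (6.1) & 374 (10.1) & 517 (13.2) & 181 (5.3)\\
2.4 & 47.7 & 229 & 111 (4.9) & 196 (8.1) & 271 (10.7) & 89 (4.0)\\
2.6 & 25.5 & 138 & 59 (3.8) & 105 (6.4) & 145 (8.4) & 44 (2.9)\\
2.8 & 13.9 & 85 & 32 (2.9) & 57 (4.8) & 79 (6.4) & 23 (2.1)\\
3.0 & 7.68 & 53 & 18 (2.1) & 32 (3.6) & 44 (4.8) & 12 (1.4)\\
3.2 & 4.28 & 34 & 10 (1.5) & 18 (2.6) & 24 (3.5) & 6 (1.0)\\
3.4 & 2.41 & 22 & 6 (1.1) & 10 (1.9) & 14 (2.6) & 3 (0.7)\\
\hline
\end{tabular}
\caption{Signal yields $N_S$, with $Z$ in parentheses, at 13 TeV and 3000 fb$^{-1}$. The first three signal columns have $m(\phi')\ge2$ MeV.}
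\label{tab:yields}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{l|c|cc}
\hline
Search & $m(\phi')$ [MeV] & $5\sigma$ [TeV] & $3\sigma$ [TeV]\\
\hline
Fusion~\cite{Dutta} & 100 & 1.8 & 2.0\\
This work, A & 2--100 & 2.3 & 2.7\\
This work, B & 2--100 & 2.7 & 3.1\\
This work, C & 2--100 & 2.9 & 3.3\\
\hline
Fusion~\cite{Dutta} & 1 & 1.2 & 1.3\\
This work, C & 1 & 2.2 & 2.5\\
\hline
\end{tabular}
\caption{Projected reach in $m(T)$ with 3000 fb$^{-1}$. Our values are rounded down.}
\label{tab:reach}
\end{table}

\paragraph{Comparison with fusion.}
Our benchmarks use smaller $X$ than the published fusion yield requires. Ref.~\cite{Dutta} reports 61.6 signal events over a background of 27.2 at $M=1.75$ TeV, with a negligible share from pair production. The hadronic top decay and leptonic $W$ decay used there contribute a factor $0.67\times0.25\simeq0.17$, including leptonic $\tau$ decays. Even with a perfect detector, Eqs.~\eqref{eq:recip} and~\eqref{eq:ratio} then require
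\begin{equation}
X\ge\frac{61.6}{3000\times6.2\times0.17}=0.019 .
\end{equation}
This is about twice the value in benchmark C. Adding the off-shell pair-production estimate of Appendix~\ref{app:fus} lowers it to 0.013, which is still above all three benchmarks.

The two searches can also be compared at equal mass. At 1.75 TeV, Eq.~\eqref{eq:NB} gives $N_B=1.4\times10^3$, and $5\sigma$ requires $N_S\simeq510$. For $\Gamma_T/M\le3\%$ this is reached at $X=1.7\times10^{-3}$. Fusion needs at least 30 events, and hence $X\gtrsim9\times10^{-3}$ by Eq.~\eqref{eq:ratio}, even with perfect efficiency and no systematic uncertainty.

The partial widths listed in Table 1 of Ref.~\cite{Dutta} correspond to a much smaller value, $X=2\times10^{-5}$. We could not reconcile that value with the reported yield, since it gives less than one fusion event. Resonant pair production could supply the yield only for ${\rm Br}(T\to t\phi')\gtrsim25\%$, whereas 1\% is stated. At such small $X$ neither fusion nor the process~\eqref{eq:proc} is observable, and we claim no reach there.

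\paragraph{Dependence on the inputs.}
The least certain inputs are $\Sigma$ above 2 TeV and the tagger performance. For benchmark C, varying the yields changes the $5\sigma$ reach as follows.
\begin{center}
\begin{tabular}{l|ccccc}
\hline
Variation & none & $2N_B$ & $N_S/2$ & $N_S/3$ & $N_S/2$ and $2N_B$\\
\hline
Reach [TeV] & 2.9 & 2.6 & 2.5 & 2.2 & 2.0\\
\hline
\end{tabular}
\end{center}
It stays above 1.8 TeV in each case.

\paragraph{Existing data.}
For 150 fb$^{-1}$, benchmark C gives $N_S=7.3$ and $N_B=6.9$ at $M=2.6$ TeV. The median exclusion significance is $\{2[N_S-N_B\ln(1+N_S/N_B)]\}^{1/2}=2.1$. The expected 95\% confidence level exclusion is thus about 2.6 TeV, compared with 1.7 TeV in Ref.~\cite{Dutta}.

\section{Discussion}\label{sec:disc}

Any model with a $T$--$t$ fusion signal in the $bW$ channel also predicts a resonance in a top jet and a merged photon. The relative rate is fixed by $m(T)$ alone and strongly favors the resonance. With couplings of order one, the projected discovery reach is 2.3--2.9 TeV.

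CMS has already selected a suitable sample. The validation region VR1 of Ref.~\cite{CMStg} contains one photon and exactly one large-radius jet, which is top tagged. It receives little signal from pair production, but it is where the process~\eqref{eq:proc} would appear. Its high-mass tail would also test our value of $f$. We have not used the forward spectator jet, leptonic top decays or a fit to the peak shape, each of which could add sensitivity.

Like Ref.~\cite{Dutta}, this is a study of a signature, and a complete model faces other constraints.
\begin{itemize}
\item At the three $5\sigma$ endpoints, $s_L=0.076$, 0.064 and 0.085. These values are near the electroweak precision limit for an isolated singlet~\cite{Handbook}. Benchmark C may need compensating contributions, especially at lower mass.
\item The product $ys_L$ induces $K\to\pi\phi'$ and $B\to K\phi'$ at one loop. Other couplings must largely cancel these amplitudes.
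\item The adopted lifetime requires a very large photon coupling, $g_{\phi'\gamma\gamma}\simeq3.6$ GeV$^{-1}$, where $\Gamma_{\phi'}=g_{\phi'\gamma\gamma}^2m(\phi')^3/64\pi$. We keep it only for comparison. At $m(\phi')=100$ MeV, a coupling of $10^{-3}$ GeV$^{-1}$ already gives $P\simeq0.9$.
\end{itemize}
These constraints also apply to fusion. In particular $X\le\min(\kappa^2,y^2)/32\pi$, so an observable fusion rate needs both couplings to be of order one.

\appendix

\section{\boldmath The $T$--$t$ fusion cross section}\label{app:fus}

For $M\gg m_t$, the logarithmically enhanced part of $gg\to T\bar t\phi'$ factorizes into $g\to t\bar t$ and $gt\to T\phi'$. We use the standard heavy-quark distribution~\cite{BHS},
\begin{equation}
t(x)=\frac{\alpha_s}{2\pi}\ln\frac{M^2}{m_t^2}\int_x^1\frac{d\xi}{\xi}\,\frac{\xi^2+(1-\xi)^2}{2}\,g(x/\xi). \label{eq:tpdf}
\end{equation}

Consider $g(k)\,t(p)\to T(p')\,\phi'$ with massless $t$ and $\phi'$. Define $\hat s=2p\cdot k$ and $a=2p'\cdot k$. Momentum conservation gives $2p\cdot p'=\hat s+M^2-a$, with $M^2\le a\le\hat s$. By the Dirac equation, the two diagrams combine into
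\begin{equation}
\mathcal M=g_sy\,T^c\,\bar u(p')\left[j\cdot\varepsilon+\left(\frac1{\hat s}-\frac1a\right)k\!\!\!/\,\varepsilon\!\!\!/\right]P_R\,u(p),
\qquad j=\frac{2p}{\hat s}-\frac{2p'}{a}.
\end{equation}
Here $j\cdot k=0$ and $-j^2=4(\hat s-a)(a-M^2)/(\hat sa^2)$.

After summing over spins, the square of the first term is $-j^2(\hat s+M^2-a)$. The interference is $-j^2(a-\hat s)$, and the square of the second term is $2(\hat s-a)^2/(\hat sa)$. The color sum gives 4 and the initial-state average gives $1/96$. With $u=a/\hat s$ and $z=M^2/\hat s$,
\begin{equation}
\frac{d\hat\sigma}{du}=\frac{\alpha_sy^2}{48\hat s}\left[\frac{(1-u)^2}{u}+\frac{2z(1-u)(u-z)}{u^2}\right].
\end{equation}
We integrate over $z\le u\le1$ and use $y^2\,{\rm Br}(T\to bW)=32\pi X$:
\begin{equation}
\hat\sigma\,{\rm Br}(T\to bW)=\frac{2\pi\alpha_sX}{3M^2}\,z\,h(z),\qquad
h(z)=(1+2z+2z^2)\ln\frac1z-\frac{(1-z)(3+7z)}{2}.
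\end{equation}
Either proton can supply a $t$ or a $\bar t$. With $\tau=M^2/s$ and $z=\tau/(x_1x_2)$,
\begin{equation}
\Sigma_{\rm fus}=\frac{8\pi\alpha_s}{3M^2}\int_{x_1x_2>\tau}dx_1dx_2\,g(x_1)\,t(x_2)\,z\,h(z).
\end{equation}

The maximum of $z^4h(z)$ on $[0,1]$ is 0.00695, near $z=0.55$. Hence $zh(z)\le0.007\,(x_1x_2/\tau)^3$. Extending the integral to the unit square makes it factorize. Define $G=\int_0^1x^3g(x)\,dx$. Equation~\eqref{eq:tpdf} gives
\begin{equation}
\int_0^1x^3\,t(x)\,dx=\frac{\alpha_s}{2\pi}\ln\frac{M^2}{m_t^2}\times\frac{11}{120}\,G ,
\end{equation}
and therefore
\begin{equation}
\Sigma_{\rm fus}\le0.007\times\frac{11}{90}\,\frac{\alpha_s^2G^2}{M^2\tau^3}\ln\frac{M^2}{m_t^2}.
\end{equation}
Standard gluon distributions have $G\approx0.002$ at TeV scales. We take $G=0.003$ and $\alpha_s=0.09$. At $M=1.75$ TeV, $M^{-2}=1.27\times10^5$ fb, $\tau^3=5.95\times10^{-6}$ and the logarithm is 4.63. This gives Eq.~\eqref{eq:ratio}.

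The bound does not cover terms without the logarithm, although Eq.~\eqref{eq:recip} holds for them too. One such term comes from the wings of the $\bar T\to\bar t\phi'$ resonance in pair production. A Breit--Wigner distribution has a fraction $\Gamma_T/(0.1\pi M)$ of its weight more than 10\% from the peak. We thus estimate a contribution of $2\sigma_{T\bar T}/(0.1\pi)\approx3$ fb to $\Sigma_{\rm fus}$, using $\sigma_{T\bar T}=0.49$ fb~\cite{MPW}. This is also about two orders of magnitude below $\Sigma$.

\section{The photon-jet mass spectrum}\label{app:bkg}

Let $\eta=\Delta\eta/2$, so that $\cos\theta=\tanh\eta$ and $p_T=m/(2\cosh\eta)$. The squared amplitudes are proportional to $-\hat u/\hat s-\hat s/\hat u$ for $qg\to q\gamma$, and to $\hat u/\hat t+\hat t/\hat u$ for $q\bar q\to g\gamma$. After symmetrizing in $\cos\theta$, both angular distributions take the form
\begin{equation}
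\rho(\eta)\,d\eta=(2+\beta\,{\rm sech}^2\eta)\,d\eta,
\end{equation}
with $\beta=\frac12$ and $\beta=-1$ respectively.

Write the cross section above mass $m_0$ as $F(m_0)\rho(\eta)\,d\eta$. The cross section above $p_T=m_0/2$ is then $\int F(m_0\cosh\eta)\rho(\eta)\,d\eta$. Approximating $F$ locally by a power $m^{-\nu}$ gives
\begin{equation}
r\equiv\frac{\sigma(m>m_0,\,|\eta|<\eta_0)}{\sigma(p_T>m_0/2)}
=\frac{4\eta_0+2\beta\tanh\eta_0}{2I_\nu+\beta I_{\nu+2}},
\qquad I_\nu=\int_{-\infty}^{\infty}{\rm sech}^\nu\eta\,d\eta .
\end{equation}

Equation~\eqref{eq:S} gives $\nu=3.875+13.85\,p/(7-p)$ at $p=m_0/2$. This is below 8 at the lower edge of every window in Table~\ref{tab:yields}. For $\nu=8$ and $\eta_0=0.9$, with $I_8=32/35$ and $I_{10}=256/315$, the two subprocesses give $r=1.93$ and $r=2.13$. Annihilation supplies about a quarter of the rate~\cite{Bhattacharya}, so the weighted value is just below 2.0. Since $r$ increases with $\nu$ and hence with $m_0$, using $r=2.0$ at both window edges overestimates the rate between them.

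As a check, take $m_0=1$ TeV and $\eta_0=0.8$. Then $\nu\simeq5$, $r=1.36$ and $S(0.5)=742$ fb. With $K=1.25$ and $\epsilon_\gamma=0.80$ we predict 3200 events in 3.2 fb$^{-1}$ before top tagging. ATLAS observed 2603 events at 13 TeV, including fake photons, with the further restriction that the photon lie in the barrel~\cite{ATLAS13}.

\end{document}
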